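# On the non-existence of low-degree spreads of $H(4,q^2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hermitian quadrangle $H(4,q^2)$ is the only finite classical generalized quadrangle for which the existence of spreads is undecided. Every spread is described by three polynomials in five variables over $\mathbb F_q$. We prove that, in every characteristic, their largest degree $d$ must satisfy $q<20(2d+2)^{13}$. More generally, every absolutely irreducible five-dimensional family of lines of small degree contains two concurrent rational lines. We also show that partial spreads defined by a fixed first-order formula have $O(q^4)$ lines, whereas a spread has $q^5+1$.

## 1. Introduction

Let $q$ be a power of a prime $p$. Denote by $H(4,q^2)$ the generalized quadrangle of totally isotropic points and lines of a non-degenerate Hermitian form on $\mathbb F_{q^2}^5$.

**Definition 1.1.** A *partial spread* of a generalized quadrangle is a set of pairwise disjoint lines. It is a *spread* if it covers every point.

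Table 1 lists what is known for the thick classical quadrangles; see [PT, Section 3.4]. The case $H(4,4)$ is a computer result of Brouwer.

**Table 1.** Spreads of the classical generalized quadrangles.

| Quadrangle | Spreads exist |
|---|---|
| $W(3,q)$, $Q^-(5,q)$ | yes |
| $Q(4,q)$ | if and only if $q$ is even |
| $H(3,q^2)$ | no |
| $H(4,q^2)$ | no for $q=2$; open for $q>2$ |

Low-degree ovoids have been studied for $Q(4,q)$ in [BD], for $Q^+(5,q)$ in [BDG], and for $Q^+(7,q)$ in [BDGT]. These papers reduce the problem to finding an absolutely irreducible rational component of a hypersurface, and then apply the estimate of [CM]. We use this reduction, together with the technique in [BDG] of detecting a component through a simple point of a tangent cone. We also use moving frames, as in [GH], and Hasse derivatives, as in [SV]. To our knowledge, no bound on the degree of a spread of $H(4,q^2)$ was known.

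Put $K=\mathbb F_{q^2}$, with conjugation $a\mapsto\bar a$, trace $\mathrm{Tr}$ and norm $N$. Write $*$ for the conjugate transpose. Fix $\varepsilon,\iota\in K^*$ with $\mathrm{Tr}\,\varepsilon=1$ and $\mathrm{Tr}\,\iota=0$, taking $\iota=1$ if $p=2$. On $K^2\oplus K\oplus K^2$ we use the form
$$\langle(a,b,c),(a',b',c')\rangle=ac'^*+b\bar b'+ca'^*.$$
The lines disjoint from $\ell_\infty=\{(0,0,c)\}$ are
$$\ell(v,M)=\{(u,uv,uM):u\in K^2\},\qquad M=\iota\Theta-\varepsilon vv^*,$$
where $v$ is a column vector and $\Theta$ is a Hermitian $2\times2$ matrix. They form an affine space $\mathcal L\cong\mathbb A^8$ over $\mathbb F_q$, with coordinates $(v,\Theta)$.

We may assume that a spread contains $\ell_\infty$. Each of its other $q^5$ lines contains exactly one of the $q^5$ points $(1,0,v_1,M_{11},M_{12})$. These lines are therefore given by
$$\begin{aligned}
v_1&=\iota x_1+\varepsilon x_2,& M_{11}&=\iota x_5-\varepsilon N(v_1),& M_{12}&=\iota x_3+\varepsilon x_4,\\
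v_2&=\iota f_1+\varepsilon f_2,& M_{21}&=-\overline{M}_{12}-v_2\bar v_1,& M_{22}&=\iota f_3-\varepsilon N(v_2),
\end{aligned}\tag{1.1}$$
for $(x_1,\dots,x_5)\in\mathbb F_q^5$ and suitable polynomials $f_i\in\mathbb F_q[x_1,\dots,x_5]$. We write $\mathcal S(f_1,f_2,f_3)$ for the set consisting of $\ell_\infty$ and the lines (1.1).

**Main Theorem.** *The following hold in every characteristic.*

1. *If $f_1,f_2,f_3$ have degree at most $d$, where $d\ge1$, and $q\ge20(2d+2)^{13}$, then $\mathcal S(f_1,f_2,f_3)$ is not a spread of $H(4,q^2)$.*
2. *Let $X\subset\mathcal L$ be an absolutely irreducible $\mathbb F_q$-variety of dimension $5$. If $q\ge20(8\deg X)^{26/3}$, then $X(\mathbb F_q)$ contains two distinct concurrent lines.*
3. *For every formula $\Phi$ in the language of rings there is a constant $C$ such that, for all $q$, every partial spread in $\mathcal L(\mathbb F_q)$ defined by $\Phi$ with parameters has at most $Cq^4$ lines.*

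**Remark 1.2.** Part 3 covers, for instance, rational functions of bounded degree and piecewise definitions using the quadratic character. The theorem does not exclude spreads of large degree.

It also restricts the only Hermitian case of the Schmidt–Weiß conjecture [SW] left open in [XFY]. That case concerns sets of planes of $H(6,q^2)$ covering each line once, and such a set induces a spread of $H(4,q^2)$ at every point.

## 2. Link between spreads of $H(4,q^2)$ and algebraic varieties

We work over a perfect field $k$ of characteristic $p\ge0$, with a quadratic extension $K$. For a $k$-algebra $R$ put $R_K=R\otimes_kK$. Elements of $R$ are called *real*, and an equation in $R_K$ counts as two real equations.

The unitary *translation* $(a,b,c)\mapsto(a,\,b+av_0,\,c+aM_0-bv_0^*)$ sends $\ell(v,M)$ to $\ell(v+v_0,\,M+M_0-vv_0^*)$. The forms $dv$ and $\theta=dM+dv\,v^*$ are translation invariant, and $d\theta=-dv\wedge dv^*$. At the origin, $\theta=\iota\,d\Theta$. The group $\mathrm{GL}_2(K)$ acts by $(v,\Theta)\mapsto(gv,g\Theta g^*)$.

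Let $X\subset\mathcal L$ be an absolutely irreducible $k$-variety of dimension $5$, and put $F=k(X)$. Let $Z$ be the scheme of triples $(x,x',w)$ with $x,x'\in X$ and $w$ a point on both lines. The triples with $w\in x$ form a variety of dimension $12$, in which $Z$ is locally defined by five equations. If $x$ is the origin, $x'=(v,\Theta)$ and $w=(1,\zeta,0,0,0)$, these are
$$v_1+\zeta v_2=0,\qquad\Theta_{12}+\zeta\Theta_{22}=0,\qquad\Theta_{11}=N(\zeta)\Theta_{22}.\tag{2.1}$$

Fix a perfect field $\Omega\supset F$ in which $k$ is algebraically closed, and over which every absolutely irreducible variety has a dense set of points. Such a field is obtained by repeatedly passing to function fields and perfect closures. The norm $\Omega_K\to\Omega$ is then surjective.

From now on $x\in X(\Omega)$ is the generic point of $X$. It is a smooth point, and we move it to the origin by a translation. In power series rings, $\mathfrak m$ is the ideal generated by the variables, and $O(\cdot)$ denotes an element of the ideal generated by the coordinates of the listed quantities.

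**Definition 2.1.** A *collision* is a point $(x,x',w)$ of $Z$ over a power series ring with coefficients in $\Omega$ or $\Omega(a)$, such that $x'\ne x$ and $x'\equiv x \pmod{\mathfrak m}$. It is *good* if one of the following holds.

- The Jacobian of the five equations with respect to $(x',w)$ has rank $5$.
- This Jacobian has rank $4$, and $(x',w)$ has transcendence degree at least $2$ over $\Omega$.

**Lemma 2.2.** *A good collision lies on an absolutely irreducible component of $Z$ that is defined over $k$ and has dimension at least $7$.*

*Proof.* The closure $V$ of the collision over $k$ is absolutely irreducible, since $k$ is algebraically closed in its function field. It suffices to show that only one geometric component of $Z$ contains $V$, for that component is then Galois invariant.

This is clear in rank $5$. In rank $4$ we have $\dim V\ge7$, and near the generic point of $V$ the scheme $Z$ is the zero set of one function on a smooth variety of dimension $8$. If the function vanishes identically, that variety gives the only component through $V$. Otherwise $V$ is itself a component. ∎

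Most collisions will be found by the following form of Hensel's lemma. Give positive weights to local coordinates of $X$ at $x$, and non-negative weights to the coordinates of $w$. Multiply each unknown of weight $i$ by $z^i$, divide each equation by a power of $z$, and put $z=0$. Suppose that the resulting *leading system* has a solution over $\Omega$ with non-zero $X$-part and Jacobian of full rank. This solution then lifts to a good collision over $\Omega[[z]]$. One may first eliminate unknowns by the implicit function theorem, or fix some unknowns.

We recall [CM, Theorem 7.1]. If $V$ is an absolutely irreducible affine $\mathbb F_q$-variety of dimension $r>0$ and degree $D$, and $q>2(r+1)D^2$, then
$$\big|\#V(\mathbb F_q)-q^r\big|\le(D-1)(D-2)q^{r-1/2}+5D^{13/3}q^{r-1}.$$

**Theorem 2.3.** *Let $k=\mathbb F_q$, and suppose that there is a good collision. Embed $X\times X$ in an affine space with degree $n$, so that the $2\times2$ minors of $(v'-v\mid M'-M)$ have degree at most $e$, where $e\ge4$. If $q\ge20(ne^3)^{13/3}$, then $X(\mathbb F_q)$ contains two distinct concurrent lines.*

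*Proof.* Let $Z'\subset X\times X$ be the zero set of the minors and their conjugates. Two distinct concurrent lines determine their common point, so $Z\to Z'$ is an isomorphism near the collision. By Lemma 2.2, $Z'$ has an absolutely irreducible $\mathbb F_q$-component $V$ of dimension $r\ge7$ that is not contained in the diagonal.

The component $V$ is reached from $X\times X$ by intersecting with at most three hypersurfaces of degree at most $e$, taking a component each time. Hence $\deg V\le D:=ne^3$ by Bézout's inequality. The diagonal meets $V$ inside a proper hyperplane section, and so in at most $Dq^{r-1}$ rational points. Each of $D^2q^{r-1/2}$, $5D^{13/3}q^{r-1}$ and $Dq^{r-1}$ is at most $q^r/4$. Thus $V$ has a rational point off the diagonal. ∎

The next lemma will handle inseparable maps.

**Lemma 2.4.** *Let $(t,t')=(t_1,t_2,t'_1,t'_2,t'_3)$ be a separating transcendence basis of $F$. Let $\Psi\subset F$ be a finite set killed by all $\partial/\partial t'_i$, and expand its elements at the generic point in $F[[\Delta t,\Delta t']]$. Then one of the following holds.*

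- *No $\Delta t'_i$ occurs. In this case we put $\sigma=\infty$.*
- *There is a power $\sigma>1$ of $p$ such that all the expansions lie in $F[[\Delta t,\Delta t'^{\,\sigma}]]$, and one of them has a non-zero term linear in $\Delta t'^{\,\sigma}$. Moreover, $\Psi$ lies in the separable closure $F_\sigma$ of $k(t,t'^{\,\sigma})$ in $F$.*

*Proof.* For $p=0$ the first case holds. For $p>0$, let $\partial_i^{(n)}$ be the Hasse derivatives with respect to $t'_i$. They commute, and if $n=\sum n_jp^j$ in base $p$, then $\partial_i^{(n)}$ is a non-zero multiple of $\prod_j(\partial_i^{(p^j)})^{n_j}$. Take for $\sigma$ the least $p^j$ such that some $\partial_i^{(p^j)}$ does not kill $\Psi$. The common kernel of the $\partial_i^{(p^j)}$ with $p^j<\sigma$ is $F_\sigma$. ∎

## 3. General results

In Sections 3–5 we show that a good collision always exists.

Let $T$ be the tangent space of $X$ at $x$. Let $W$ be its projection to the four-dimensional space $\mathrm{Herm}$ of Hermitian matrices, and let $E\subset\Omega_K^2$ be the kernel of this projection. Both are defined over $F$, and $\dim E+\dim W=5$. Evaluating $d\theta=-dv\wedge dv^*$ on vector fields of $X$ killed by $\theta$ gives
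$$\iota^{-1}(\xi\xi'^*-\xi'\xi^*)\in W\qquad(\xi,\xi'\in E).\tag{3.1}$$
Let $\xi^1,\xi^2$ be the standard basis of $K^2$.

**Proposition 3.1.** *If there is no good collision, then $W$ is the kernel of a non-zero linear form $\Lambda$ on $\mathrm{Herm}$, and one of the following holds.*

**(A)** *Up to a scalar, $\Lambda(\Theta)=u\Theta u^*$ for a row vector $u$, and $E=\{v:uv=0\}$.*

**(B)** *We have $p=2$ and, after applying an element of $\mathrm{GL}_2(F_K)$, the space $E$ consists of the real vectors and $\Lambda(\Theta)=\mathrm{Tr}\,\Theta_{12}$.*

*Proof.* Suppose that $\dim W\le2$, and take $\lambda\in K\setminus k$. Then $\dim E\ge3$, so $E\cap\lambda E\neq0$ and $E$ contains an $\Omega_K$-line. We may assume that $E\supset\Omega_K\xi^1+\Omega\xi^2$. But then (3.1) gives three independent elements of $W$. Hence $\dim W\ge3$.

Give weight $1$ to the coordinates of $X$ and weight $0$ to $\zeta$. The leading system is (2.1) restricted to $T$.

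Suppose that $W+\Omega\xi\xi^*=\mathrm{Herm}$ for some non-zero $\xi\in E$. We may assume that $\xi=\xi^2$. At the solution $(v,\Theta,\zeta)=(\xi^2,0,0)$ the differential is $(\dot v_1+\dot\zeta,\ \dot\Theta_{12},\ \dot\Theta_{11})$. It is onto, so there is a good collision. Therefore $W=\ker\Lambda$ has dimension $3$, the space $E$ has dimension $2$, and $\Lambda(\xi\xi^*)=0$ for all $\xi\in E$.

Suppose that $E$ is an $\Omega_K$-line, say $E=\Omega_K\xi^1$. Then $\Lambda(\Theta)=\mathrm{Tr}(c\,\Theta_{12})+c'\Theta_{22}$, and $c=0$ is case (A). If $c\ne0$, we can make $c'=0$ by changing the second basis vector. Then $T$ contains a vector with $\Theta=\xi^2\xi^{2*}$ and $v_1=0$, which is a solution with $\zeta=0$. There the differential is $(\dot v_1+v_2\dot\zeta,\ \dot\Theta_{12}+\dot\zeta,\ \dot\Theta_{11})$, which is again onto.

Otherwise we may assume that $E=\Omega^2$. Then $\Lambda(\Theta)=\mathrm{Tr}(c\,\Theta_{12})$ with $c\ne0$ and $\mathrm{Tr}\,c=0$. By (3.1), $0=\mathrm{Tr}(c/\iota)=2c/\iota$. This is case (B). ∎

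## 4. $\Lambda$ of rank one

Assume (A). After interchanging the rows if necessary, $u=(1,\alpha)$ with $\alpha\in F_K$. The generic line is spanned by
$$P=(u,uv,uM)=(1,\alpha,\beta,\rho,\gamma),\qquad r=(0,1,y_1,y_3,y_2).$$
Consider the forms
$$\begin{aligned}
\kappa&=\langle dP,P\rangle=u\theta u^*,&\varphi&=d\beta-y_1d\alpha=u\,dv,\\
\psi&=\langle dP,r\rangle=d\gamma+\bar y_1d\beta+\bar y_2d\alpha,\qquad&\chi&=\langle dr,r\rangle=dy_2+\bar y_1dy_1.
\end{aligned}$$
They satisfy
$$\begin{aligned}
d\kappa&=d\bar\alpha\wedge\psi+\bar\varphi\wedge\varphi+\bar\psi\wedge d\alpha,\qquad&d\varphi&=-dy_1\wedge d\alpha,\\
d\psi&=d\bar y_1\wedge\varphi-\chi\wedge d\alpha,&d\chi&=d\bar y_1\wedge dy_1.
\end{aligned}$$
By (A), we have $\kappa=0$ on $X$. The forms $dy_1,d\bar y_1,\chi,\psi,\bar\psi$ are a basis of the differentials of $F_K$, and $\varphi$ lies in the span of $\chi,\psi,\bar\psi$.

**Lemma 4.1.** *The differential $dP$ has rank $2$.*

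*Proof.* From $d\kappa=0$ we see that $d\alpha$ also lies in the span of $\chi,\psi,\bar\psi$. Let $a_0$ and $b_0$ be the coefficients of $\chi$ in $d\alpha$ and $\varphi$. Modulo $\chi,\psi,\bar\psi$, the formula for $d\varphi$ gives $b_0\,d\bar y_1\wedge dy_1=0$, so $b_0=0$. Modulo $\psi,\bar\psi$ we now have $d\psi\equiv d\bar\psi\equiv0$. Hence $d\varphi\equiv0$, and $a_0=0$. So all coordinates of $dP$ lie in the span of $\psi$ and $\bar\psi$. ∎

Apply Lemma 2.4 to the real coordinates of $P$, taking for $t$ two of them with independent differentials. Then centre the chart so that $x$ is the origin and $P(x)=(1,0,0,0,0)$. A translation and a unitriangular element of $\mathrm{GL}_2(\Omega_K)$ achieve this, and both preserve the shapes of $P$ and $r$. Write
$$y_2=\iota s-\varepsilon N(y_1),\qquad h=\rho+\bar\alpha\gamma=\iota\eta-\varepsilon N(\beta),\qquad y=(y_1,s),$$
with $s$ and $\eta$ real. Then $(\gamma,y)$ are local coordinates on $X$, and $\Omega[[\Delta t,\Delta t'^{\,\sigma}]]=\Omega[[\gamma,y^\sigma]]$, where powers are taken in each real coordinate. This ring contains the real coordinates of $P$. If $\sigma<\infty$, it is the completed local ring at $x$ of a model of $F_\sigma$, and $dP$ has rank at least $3$ on $F_\sigma$.

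Let $\beta_0(y)$ and $\eta_0(y)$ be the values of $\beta$ and $\eta$ at $\gamma=0$. Since $\kappa=0$, we have $dh=\gamma\,d\bar\alpha-\bar\gamma\,d\alpha-\bar\beta\,d\beta$. Therefore
$$\beta=\beta_0+l(\gamma)+O(\gamma\mathfrak m),\qquad\eta=\eta_0+O(\gamma\beta_0,\gamma^2),$$
where $l$ is $\Omega$-linear.

The point $P-Ar$ lies on $x$ exactly when $\gamma=Ay_2$, $\beta=Ay_1$ and $\rho=Ay_3$. Given the first two equations, $\langle r,P\rangle=0$ turns the third into $\eta=N(A)s$. Eliminating $\gamma$ leaves
$$\beta_0(y)=L_y(A)+O(Ay^2),\qquad\eta_0(y)=N(A)s+O(Ay_2\beta_0,\ A^2y_2^2),\tag{4.1}$$
where $L_y(A)=Ay_1-l(\iota sA)$. The determinant of the $\Omega$-linear map $L_y$ is a quadratic form in $y$. It equals $N(y_1)$ on $s=0$, so it vanishes identically on no plane.

**Proposition 4.2.** *In case (A) there is a good collision.*

*Proof.* Suppose that $\beta_0$ and $\eta_0$ both vanish on a smooth formal surface in the $y$-space. Its generic point, with $A=\gamma=0$, is a collision of transcendence degree at least $2$. The Jacobian with respect to $(\gamma,A)$ has rank $4$, because $\det L_y$ does not vanish on the tangent plane. So this collision is good.

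We may therefore assume that no such surface exists. In particular $\sigma<\infty$. Write $\eta_0=g^\sigma$, and let $\lambda$ be the linear part of $g$. We distinguish three cases.

**Case 1: $\lambda=\lambda_0s$ with $\lambda_0\ne0$.** Put $s=z^2$, $y_1=z^2Y$ and $A=z^{\sigma-1}A'$. Divide the equations (4.1) by $z^{\sigma+1}$ and $z^{2\sigma}$. The leading system is
$$A'Y=l(\iota A'),\qquad N(A')=\lambda_0^\sigma.$$
It has a solution, and its Jacobian in $(Y,A')$ has rank $3$.

**Case 2: $\lambda$ involves $y_1$.** The surface $g=0$ is smooth. Let $m$ be the order of $\beta_0$ on it, a positive multiple of $\sigma$. Choose $y^0\in\ker\lambda$ at which $s$, $\det L_y$ and the leading form of $\beta_0$ on the surface are all non-zero. Call this last value $B$.

Take coordinates $(U,U',g)$ on the $y$-space whose $U$-axis has tangent vector $y^0$. Put
$$U'=0,\qquad U=z^\sigma U_0,\qquad g=z^{2m-1}G,\qquad A=z^{\sigma(m-1)}A'.$$
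Since $\beta_0$ is a series in $U^\sigma,U'^\sigma,g^\sigma$, we have $\beta_0=BU^m+O(U^{m+1},g^\sigma)$. Also $2m-1>\sigma$. Dividing (4.1) by $z^{\sigma m}$ and $z^{\sigma(2m-1)}$ gives
$$BU_0^m=U_0L_{y^0}(A'),\qquad G^\sigma=N(A')\,U_0\,s(y^0).$$
Eliminating $A'$ leaves $G^\sigma=c\,U_0^{2m-1}$ with $c\in\Omega^*$. Fix $G=c^{1/\sigma}$. Then $U_0=1$ is a simple root, because $p\mid m$.

**Case 3: $\lambda=0$.** We first show that $\beta_0$ has a non-zero term linear in the real coordinates of $y_1^\sigma$. All differentials in this argument are taken on $F_\sigma$.

At $x$ we have $\kappa=\iota\,d\eta=0$. As $x$ is generic, $\kappa=0$ on $F_\sigma$, and so $d\kappa=0$. The distribution $\ker dP$ is closed under brackets and has dimension at most $2$.

Consider the plane $\Pi=\{d\gamma=d(s^\sigma)=0\}$ at $x$, and the form $\chi_\sigma=\langle d(r^\sigma),r^\sigma\rangle$. This form is defined over $F_\sigma$ and is unchanged by the centring of the chart. It vanishes on $\Pi$, but $d\chi_\sigma=d(\bar y_1^\sigma)\wedge d(y_1^\sigma)$ does not. Hence $\Pi\not\subset\ker dP$, and some $w\in\Pi$ has $(d\alpha(w),d\beta(w))\ne0$. If $d\beta(w)=0$, then
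$$0=d\kappa(w,w')=d\bar\alpha(w)\,d\gamma(w')-d\bar\gamma(w')\,d\alpha(w)$$
for all $w'$. Since $d\gamma(w')$ is arbitrary, $d\alpha(w)=0$ too, a contradiction. This proves the claim.

Fix $Y$ such that $\beta_0(zY,0)=Bz^\sigma+\cdots$ with $B\ne0$. Put $y_1=zY$, $s=z^2s_0$ and $A=z^{\sigma-1}A'$. Then $y_2=O(z^2)$, and $\eta_0=cz^{2\sigma}+\cdots$ for a constant $c$. Dividing (4.1) by $z^\sigma$ and $z^{2\sigma}$ gives
$$B=A'Y,\qquad c=N(A')s_0.$$
This system has a solution with invertible Jacobian in $(A',s_0)$. ∎

## 5. $p=2$

Assume (B), and suppose that there is no good collision. Every element of $\Omega_K$ is uniquely $c=c^0+\varepsilon\,\mathrm{Tr}\,c$ with $c^0$ real. The functions $v_1^0,v_2^0,\Theta_{11},\Theta_{12}^0,\Theta_{22}$ are local coordinates on $X$. Put
$$\zeta=a+\varepsilon\tau,\qquad\nu=v_2^0,\qquad\mu=\Theta_{22},\qquad\xi_a=(a,1)^T,\qquad\Theta_a=\xi_a\xi_a^T.$$
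Three of the real equations (2.1) can be solved for $v_1^0,\Theta_{12}^0,\Theta_{11}$. They give $(v^0,\Theta^0)=(\nu\xi_a,\mu\Theta_a)+O(\tau\nu,\tau\mu)$. The other two equations are
$$g_1=\mathrm{Tr}(v_1+\zeta v_2)=0,\qquad g_2=\mathrm{Tr}(\Theta_{12}+\zeta\Theta_{22})=0.$$
Here $g_1,g_2\in\Omega[a][[\nu,\mu,\tau]]$. The unknown $a$ always has weight $0$.

**Lemma 5.1.** *After a unitary change of coordinates over $F$, the space $T$ consists of all real pairs $(v,\Theta)$.*

*Proof.* On $T$ we have $\mathrm{Tr}\,v=B(\Theta)$ for a linear map $B$ defined over $F$. Put $C_0(a)=(1,a)B(\Theta_a)$.

On the surface $\Theta^0=0$ the form $\theta$ vanishes at the origin. Since $\theta$ satisfies a linear relation on $X$ that equals $\Lambda$ at the origin, $\theta_{12}+\theta_{21}$ vanishes to second order on this surface. Now $\theta=d\Theta+\bar\varepsilon\,dv\,v^*+\varepsilon\,v\,dv^*$. It follows that the quadratic part of $\mathrm{Tr}\,\Theta_{12}$ on the surface is $v_1^0v_2^0$ plus a sum of squares.

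With weights $2,3,1$ for $\nu,\mu,\tau$, the leading system is therefore
$$\tau\nu=C_0(a)\mu,\qquad\tau\mu=Q_0(a)\nu^2,$$
where the coefficient of $a$ in $Q_0$ is $1$. If $C_0\ne0$, choose $a$ with $C_0(a)Q_0(a)\ne0$ and take $\tau=1$. There is a solution with $\nu\ne0$, and the Jacobian in $(\nu,\mu)$ has determinant $1$. Hence $C_0=0$.

The map $B\mapsto C_0$ is onto from a space of dimension $6$ to one of dimension $4$. Its kernel thus consists of the maps $\Theta\mapsto\Theta n$ with $n\in F^2$. The translations with the roles of $x$ and $\ell_\infty$ interchanged act on $T$ by $v\mapsto v+\Theta n'$, with $n'\in F_K^2$ arbitrary. Taking $n'=\varepsilon n$ removes $B$. ∎

Let $e_1,e_2,e_0,e^1,e^2$ be the resulting basis of $F_K^5$. The generic line $\ell$ is spanned by $e_1,e_2$, and $\ell^\perp$ by $e_1,e_2,e_0$. Lemma 5.1 says that
$$de_i\equiv\varphi_ie_0+\sum_j\theta_{ij}e^j\pmod\ell,\qquad de_0\equiv\sum_j\varphi_je^j\pmod{\ell^\perp},\qquad\theta_{12}=\theta_{21},$$
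where $\varphi_1,\varphi_2,\theta_{11},\theta_{12},\theta_{22}$ form a basis of the differentials. For $1$-forms $\omega_1,\omega_2$ we have
$$\sum_j\theta_{ij}\wedge\omega_j=0\ \text{ for } i=1,2\quad\Longrightarrow\quad\omega_1=\omega_2=0.\tag{5.1}$$
Indeed, both $\omega_j$ lie in $\mathrm{span}(\theta_{11},\theta_{12})\cap\mathrm{span}(\theta_{12},\theta_{22})$, so they are multiples of $\theta_{12}$. Substituting shows that they vanish.

We identify a bilinear form with its matrix in the original basis of $K^5$, and differentiate it entrywise.

**Lemma 5.2.** *There is a symmetric bilinear form $b$ on $F_K^5$, whose entries are squares in $F_K$, such that $b(\cdot,e_i)=\langle\cdot,e_i\rangle$ for $i=0,1,2$.*

*Proof.* Start with the bilinear form $b$ that has the same Gram matrix as $\langle\cdot,\cdot\rangle$ in the new basis. Then $db$ vanishes on $\ell^\perp\times\ell^\perp$. Put $\Gamma_{ij}=db(e_i,e^j)$ for $i=0,1,2$. Differentiating $db(e_1,e_2)=0$ and $db(e_i,e_0)=0$ gives
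$$\sum_j(\theta_{1j}\wedge\Gamma_{2j}+\theta_{2j}\wedge\Gamma_{1j})=0,\qquad\sum_j(\theta_{ij}\wedge\Gamma_{0j}+\varphi_j\wedge\Gamma_{ij})=0\quad(i=1,2).$$
By the first equation, $\Gamma_{12}$, $\Gamma_{21}$ and $\Gamma_{11}+\Gamma_{22}$ lie in the span of the $\theta$'s. Reducing the second modulo the $\theta$'s shows that $\Gamma_{11}$ and $\Gamma_{22}$ do too.

Write $\Gamma_{0j}\equiv\sum_nc_{nj}\varphi_n$ modulo the $\theta$'s. The second equation gives $\Gamma_{in}=\sum_jc_{nj}\theta_{ij}$ for $i=1,2$. The first then becomes $(c_{12}+c_{21})\,\theta_{11}\wedge\theta_{22}=0$, so $(c_{nj})$ is symmetric.

Add to $b$ the form that kills $\ell^\perp$ and has matrix $(c_{nj})$ on $e^1,e^2$. Now $\Gamma_{in}=0$ for $i=1,2$, and (5.1) gives $\Gamma_{0j}=0$. Differentiating $\Gamma_{in}=0$ and using (5.1) again gives $db(e^j,e^n)=0$. So $db=0$, which means that the entries of $b$ are squares. ∎

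Let $F^s$ be a separable closure of $F_K$.

**Lemma 5.3.** *If a symmetric form $D$, whose entries are squares in $F^s$, vanishes on $\ell\times\ell$, then it is a multiple of $b$.*

*Proof.* Differentiate $D(e_1,e_2)=0$ and compare the five coefficients. This shows that $D'=D-cb$ has $\ell$ in its radical, for some $c\in F^s$. Differentiating once more gives $D'(de_i,\cdot)=dc\cdot b(e_i,\cdot)$.

On the tangent vectors with $de_2\in\ell$ we therefore have $dc=0$, while $de_1$ runs through the span of $e_0,e^1$ modulo $\ell$. So $e_0$ and $e^1$ lie in the radical of $D'$. By symmetry, so does $e^2$. ∎

Define a semilinear map $J$ by $b(\cdot,\cdot)=\langle\cdot,J\cdot\rangle$. It fixes $e_0,e_1,e_2$. The form $\langle\cdot,J^{-1}\cdot\rangle$ satisfies the hypotheses of Lemma 5.3, so $J^2=1$.

On the vectors of $\Omega_K^5$ fixed by $J$, the forms $b$ and $\langle\cdot,\cdot\rangle$ agree and are real. Choose $e^1,e^2$ among these vectors, and make the following replacements in order:

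- $e^j$ by $e^j+\sqrt{b(e^j,e^j)}\,e_0$;
- $e_0$ by $e_0+\sum_jb(e_0,e^j)e_j$;
- $e^1$ by $e^1+b(e^1,e^2)e_2$.

Both forms now have the standard Gram matrix at $x$. We use the chart of this basis, and define $\nu,\mu,\tau,g_1,g_2$ in it as before.

Let $b+\delta$ be the value of the form at $x'$, rescaled so that one fixed non-zero entry keeps its value. The entries of $\delta$ are squares of power series. Write $r(u)=(u,uv,uM)$ and $r_0=(0,1,v^*)$. The form $b+\delta$ makes $x'$ orthogonal to $x'^\perp$, so
$$u(v+\bar v)=\delta(r(u),r_0),\qquad u(M+M^T+vv^T)u'^T=\delta(r(u),r(u')).\tag{5.2}$$
In particular,
$$v=v^0+O(\delta),\qquad v_i^2=\delta(e_i,e_i)+O(\delta\mathfrak m^2).\tag{5.3}$$

Take $u=(1,\zeta)$ and $u'=(0,1)$. Then $r(u)=(u,0,0)+O(g_1,g_2)$. Using $M=M^*+vv^*$, the left sides of (5.2) become $g_1+\tau\bar v_2$ and $g_2+\tau M_{22}+O(vg_1)$. With $u_a=e_1+ae_2$, this yields
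$$\begin{aligned}
g_1&=\tau\nu+\delta(u_a,e_0)+O(\delta\tau,\ \delta v,\ \delta^2),\\
g_2&=\tau\mu+\delta(u_a,e_2)+O(\delta\mathfrak m,\ \tau v^2).
\end{aligned}\tag{5.4}$$

For $w\in T$, let $D_w$ be the quadratic part of $\delta$ evaluated at $w$. It is additive in $w$, and $D_{cw}=c^2D_w$. If $w$ is rational over $F^s$, the entries of $D_w$ are squares in $F^s$. By our rescaling, $D_w$ is a multiple of $b$ only if it is zero.

By (5.3), $D_w(e_i,e_i)=v_i(w)^2$. We view $\xi_a$ and $\Theta_a$ as the tangent vectors $(\xi_a,0)$ and $(0,\Theta_a)$. Both are rational over $F_K(a)$: the first lies in $E$, and the second is determined by $\theta(w)=\Theta_a$ and $D_w(e_i,e_i)=0$. Put
$$Q=D_{\xi_a}(u_a,e_2),\qquad R=D_{\xi_a}(u_a,e_0),\qquad S=D_{\Theta_a}(u_a,e_2),\qquad C=D_{\Theta_a}(u_a,e_0).$$
Then $Q=c_1a^2+a+c_2\in F_K[a]$ and $\deg C\le5$.

**Lemma 5.4.** *The polynomial $Q$ is an irreducible quadratic over $\Omega$. Moreover $R=0$, and $D_{(0,\Theta)}=0$ for every $\Theta\in W$.*

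*Proof.* With all weights equal to $1$, the leading system of (5.4) is
$$\tau\nu=R\nu^2+C\mu^2,\qquad\tau\mu=Q\nu^2+S\mu^2.$$
Its coefficients are real, since $g_1$ and $g_2$ are. A root of $Q$ in $\Omega$ would give a simple solution with $(\nu,\mu)=(1,0)$. So $Q$ is an irreducible quadratic. Its roots $a_\pm$ are distinct and lie in $F^s$.

For $\mu=1$ the system reduces to $Q\nu^3+R\nu^2+S\nu+C=0$. This curve has no smooth $\Omega$-point, so no simple irreducible factor over $\overline\Omega$ is Galois invariant. Hence the cubic equals $Q\prod_{j=1}^3(\nu+\beta_j)$, where the $\beta_j\in\overline\Omega(a)$ are either all equal or permuted transitively by the Galois group.

The stabilizer of $a_\pm$ has index $2$, so it is still transitive on the $\beta_j$. The $\beta_j$ therefore have the same order at $a_+$, and the same order at $a_-$. Since $Q$ is squarefree, Gauss's lemma shows that they are polynomials. In particular $S(a_\pm)=0$.

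It follows that $D_{\Theta_{a_\pm}}$ vanishes on $\ell\times\ell$, so it is zero by Lemma 5.3. The entries of $D_{\Theta_a}$ are polynomials in $a^2$, so they vanish doubly at $a_\pm$. Thus $Q^2$ divides $C=Q\beta_1\beta_2\beta_3$, and $Q$ divides every $\beta_j$. Then $Q^4\mid C$, so $C=0$ and all $\beta_j=0$. Hence $R=S=0$, and Lemma 5.3 gives $D_{\Theta_a}=0$ for all $a\in F^s$. These matrices $\Theta_a$ span $W$. ∎

**Proposition 5.5.** *In case (B) there is a good collision.*

*Proof.* We keep the assumption that there is none. By Lemma 5.4, the square roots of the ratios of the entries of $b$ have differentials spanning a space of dimension $2$. Apply Lemma 2.4 to them over $F_K$, with two of them as $t$. After squaring, $\delta$ is a series in $\Delta t^2$ and $\Delta t'^{\,\sigma}$, where now $\sigma\ge4$ is a power of $2$ or $\sigma=\infty$.

If $\sigma=\infty$, then $\delta=O((v^0)^2)$ by (5.3). By (5.4), $\nu=\tau=0$ is a solution for independent variables $a$ and $\mu$, and there $\partial g_2/\partial\tau=\mu$. This is a good collision.

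Let $\sigma<\infty$. Then
$$\delta=\sum_{j=1}^2\delta(e_j,e_j)\,D_{\xi^j}+\sum_{i=1}^3\Delta t_i'^{\,\sigma}D_i+O\big((\Delta t^2,\Delta t'^{\,\sigma})^2\big).\tag{5.5}$$
Here $D_i$ is the coefficient of $\Delta t_i'^{\,\sigma}$ in $\delta$, corrected by multiples of the $D_{\xi^j}$ so that $D_i(e_j,e_j)=0$. The correcting coefficients are squares in $F_K$, so the entries of $D_i$ are squares in $F_K$.

The $D_i$ are not all zero. Indeed, the uncorrected coefficients are not all zero, and they vanish in the two entries corresponding to $t$, where $D_{\xi^1}$ and $D_{\xi^2}$ are independent. By Lemma 5.3, some $D_i(e_1,e_2)$ is non-zero. Also $D_{\xi^j}(e_i,e_0)=0$ for $i,j=1,2$, because $R=0$.

The vectors $(0,\Theta)$ form the kernel of $dt$, so $dt'$ is an isomorphism on them. Hence, whenever $\nu$ has larger weight than $\mu$, the leading term of $\Delta t'_i$ is $\mu h_i(a)$, where $h_1,h_2,h_3$ form a basis of the polynomials of degree at most $2$. Put
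$$S'=\sum_iD_i(e_1,e_2)h_i^\sigma\ne0,\qquad C'=\sum_iD_i(u_a,e_0)h_i^\sigma=H_1^\sigma+aH_2^\sigma,$$
where $\deg H_1,\deg H_2\le2$.

**Case 1: $C'=0$.** Then $D_i(e_j,e_0)=0$ for all $i$ and $j=1,2$. Give $\nu,\mu,\tau$ the weights $\sigma/2$, $1$, $\sigma-1$. Then $\delta$ has weight at least $\sigma$, and $\delta(u_a,e_0)$ has weight at least $2\sigma$. The parts of (5.4) of weights $3\sigma/2-1$ and $\sigma$ give
$$\tau\nu=0,\qquad\tau\mu=Q\nu^2+S'\mu^\sigma.$$
For $a$ with $S'(a)\ne0$, the solution $(\nu,\mu,\tau)=(0,1,S'(a))$ has invertible Jacobian in $(\nu,\tau)$. This is a contradiction.

**Case 2: $C'\ne0$.** Give $\nu,\mu,\tau$ the weights $\sigma+1$, $3$, $2\sigma-1$. Then $\delta$ has weight at least $2\sigma+2$, which is less than $3\sigma$. The parts of (5.4) of weights $3\sigma$ and $2\sigma+2$ give
$$\tau\nu=C'\mu^\sigma,\qquad\tau\mu=Q\nu^2.$$
In particular $C'$ is real. For $\mu\ne0$ the system reduces to $Q\nu^3=C'\mu^{\sigma+1}$.

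This surface has no smooth $\Omega$-point with $\mu\neq0$, so the cubic in $\nu$ is reducible over $\overline\Omega(a,\mu)$. Hence $C'\mu^{\sigma+1}/Q$ is a cube. This forces $\sigma\equiv2\pmod3$, so $\sigma\ge8$. It also forces the multiplicity of a root of $C'$ to be $1$ modulo $3$ at $a_\pm$, and $0$ modulo $3$ elsewhere.

Let $G=\gcd(H_1,H_2)$, which is real, and write $C'=G^\sigma C_1$. The polynomial $C_1$ is coprime to its derivative, so it is squarefree. The conjugate roots $a_\pm$ have the same multiplicity in $G$, which is therefore at most $1$. The congruence at $a_\pm$ now forces $Q\mid C_1$, and hence $\deg C_1\ge\sigma$. Every other root of $C_1$ must be a root of $G$. Thus $8\le\deg C_1\le2+\deg G\le4$, a contradiction. ∎

*Proof of the Main Theorem.* By Propositions 3.1, 4.2 and 5.5, every absolutely irreducible five-dimensional $X\subset\mathcal L$ has a good collision.

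For part 1, the lines (1.1) are the rational points of a variety $X\cong\mathbb A^5$. The first row of $(v\mid M)$ has degree at most $2$ in the $x_i$, and the second has degree at most $2d$. Apply Theorem 2.3 with $n=1$ and $e=2d+2$.

For part 2, apply Theorem 2.3 with $n=(\deg X)^2$ and $e=4$.

For part 3, suppose that no constant $C$ exists, and let $k$ be a non-principal ultraproduct of the fields in a sequence of counterexamples. The field $k$ is perfect and pseudo-algebraically closed, and $\Phi$ defines a partial spread $\mathcal S\subset\mathcal L(k)$. By [CDM], $\mathcal S$ is the projection of $Y(k)$ for some algebraic set $Y$ that has finite fibres over the points of $\mathcal S$.

Replace $Y$ by the Zariski closure of $Y(k)$. Its components are absolutely irreducible and defined over $k$. One of them has dimension at least $5$, since otherwise Łoś's theorem bounds the counterexamples by $O(q^4)$. A linear section through a smooth $k$-point gives an absolutely irreducible $k$-variety $Y_0\subset Y$ of dimension $5$. The closure $X$ of its image also has dimension $5$.

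Choose $\Omega\supset k(Y_0)$, and take a collision $(x,x',w)$. Generically, $Y_0\to X$ is a purely inseparable map followed by an étale map. By Hensel's lemma, both $x$ and $x'$ lift to $Y_0$ over the perfect closure of the fraction field of the power series ring. This field is a regular extension of $k$, and a pseudo-algebraically closed field is existentially closed in its regular extensions [FJ, Chapter 11]. So two points of $Y_0(k)$ have distinct concurrent images in $\mathcal S$, a contradiction. ∎
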